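\documentclass[runningheads]{llncs}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,algorithm,algpseudocode}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Constant Approximation for Additive Value Maximizers with Private Values, Budgets and Return-on-spend Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Constant Approximation for Additive Value Maximizers}
\institute{}
\maketitle

\begin{abstract}
We study truthful auctions for agents who maximize value subject to a budget and a return-on-spend constraint, and measure revenue against the offline optimum. Lu, Xu and Zhang asked whether a constant approximation is possible for additive agents. It was known under a large market assumption, or when valuations are public. For divisible items we remove both assumptions: a universally truthful mechanism earns a $\frac1{4+2e}>\frac1{10}$ fraction of the optimum when valuations, budgets and target ratios are all private. In the same fully private setting, we raise the ratio for unit demand agents from $\frac1{30528}$ to $\frac1{24}$, and obtain $\Omega(1/\log\log m)$ for $m$ indivisible items and additive, or even XOS, agents. When only the target ratios are private, we show that the optimal ratio for additive agents and divisible items is exactly $\frac34$.
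\keywords{Auction Design \and Value Maximizers \and Return-on-spend Constraints.}
\end{abstract}

\section{Introduction}

An auction specifies who receives which items and who pays how much. Whether it is truthful depends on how the agents weigh the two against each other. Classical theory lets an agent subtract her payment from her value. A bidder who manages an advertising campaign often behaves differently: she wants as much value as possible, and money matters to her only through the limits she has been given.

\paragraph{Value Maximizer.}
Such an agent $i$ has a valuation $v_i$, a budget $B_i>0$ and a target ratio $\tau_i>0$. Write $w_i=v_i/\tau_i$. The most she can pay for a bundle $y$ is her \emph{willingness-to-pay}
\[ W_i(y):=\min\{B_i,\,w_i(y)\}. \]
Her utility is $v_i(y)$ if her payment is at most $W_i(y)$, and $-\infty$ otherwise. The return-on-spend (RoS) constraint applies to the bundle as a whole, so a bargain on one item lets her overpay for others. This is the main difficulty with additive agents. A single valuable item can finance the purchase of many items that someone else values far more.

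\paragraph{Revenue maximization and benchmarks.}
Following Lu, Xu and Zhang~\cite{LXZ}, we compare revenue with the first-best benchmark $\opt=\max_x\sum_iW_i(x_i)$, where $x$ ranges over feasible allocations. A deterministic mechanism is \emph{truthful} if, whatever the others report, a true report maximizes an agent's utility and makes it non-negative. A randomized mechanism is called truthful only if it is a distribution over truthful deterministic mechanisms.

\subsection{Our Results}

\paragraph{Problem Formulation.}
There are $n$ agents and $m$ items, each in unit supply. With divisible items a bundle is a vector $y\in[0,1]^m$. An \emph{additive} agent has $v_i(y)=\sum_jv_{ij}y_j$ with $v_{ij}\ge0$. A \emph{unit demand} agent receives a fraction $y_j$ of a single item and values it at $v_{ij}y_j$. In the \emph{fully private} setting, $v_i$, $B_i$ and $\tau_i$ are all private. In the \emph{partially private} setting, only $\tau_i$ is. A mechanism has ratio $\alpha$ if its revenue $\alg$ satisfies $\E[\alg]\ge\alpha\cdot\opt$ on every instance. Table~\ref{tab} lists the results.

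\begin{table}[tb]
\centering
\caption{Approximation ratios. The first three rows are fully private and the last is partially private.}\label{tab}
\begin{tabular}{llll}
\hline
Agents & Items & Previously & This paper\\\hline
Additive & divisible\quad & $\Omega(1)$ in large markets~\cite{LXZ}\quad & $\frac1{4+2e}$ (Theorem~\ref{thm:main})\\
Unit demand\quad & divisible & $\frac1{30528}$~\cite{LXZ} & $\frac1{24}$ (Theorem~\ref{thm:unit})\\
Additive, XOS\quad & indivisible\quad & open in~\cite{LXZ} & $\Omega(\frac1{\log\log m})$ (Theorem~\ref{thm:indiv})\\\hline
Additive & divisible & $\Omega(\frac1{\sqrt n})$~\cite{LXZ}, $\frac12$~\cite{LSW} & $\frac34$, optimal (Theorem~\ref{thm:partial})\\\hline
\end{tabular}
\end{table}

The main result is the first row. Random sampling normally uses half of the agents to compute prices and sells only to the other half. Without a large market this fails, because an item whose one serious buyer is not sampled gets a low price and goes to whoever comes first. We therefore sell to the sampled agents too. Each of them faces a menu in which her bundle shrinks with the harm it does to the rest of the sample. These menus are truthful, and we prove that the choices made from them never conflict. The analysis then compares two runs for each agent. Outside the sample, she can buy the part of her share that stays unsold. The part that does get sold is either expensive, and so yields revenue, or cheap, in which case she earns comparable revenue for the seller from inside the sample.

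Our $\frac34$ upper bound holds in all the divisible settings and answers the request in~\cite{LXZ} for an impossibility result. We also separate public from private budgets for deterministic mechanisms. We do not obtain a constant for indivisible items, nor the optimal constant in the fully private setting. Our guarantees concern revenue and incentives, and we make no claim about running time.

\subsection{Related Works}

The model comes from Balseiro et al.~\cite{BDMMZ}, who study Bayesian mechanisms. The worst-case version is due to Lu, Xu and Zhang~\cite{LXZ}, whose large market result uses the sampling mechanism of Lu and Xiao~\cite{LX}. The closest later work is by Liu, Shen and Wang~\cite{LSW}. For \emph{public} additive valuations, with private budgets and target ratios, they show that selling at market clearing prices is truthful and has ratio $\frac12$. We use the same market, which is the first-price pacing equilibrium of Conitzer et al.~\cite{Con}. Its incentive properties were also studied in~\cite{AMP}.

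Shrinking a bundle in place of charging an externality is the idea of the partial allocation mechanism of Cole, Gkatzelis and Goel~\cite{CGG}. There the agents have fixed public weights and the bundle to be shrunk is exactly the market bundle. Here an agent's weight is a payment that she chooses, and her RoS constraint can push her choice away from the market bundle. Feasibility thus needs a new argument.

For unit demand agents we keep the two-procedure design of~\cite{LXZ}, and analyze it with deferred coin flips as in Korula and P\'al~\cite{KP}. For indivisible items we adapt the binary search mechanism of Assadi, Kesselheim and Singla~\cite{AKS}. Rubinstein and Singla~\cite{RS} recently reached the order $\log\log m$ for the welfare of quasi-linear XOS bidders. Theorem~\ref{thm:indiv} is the counterpart for the revenue from value maximizers, and we do not claim its method as new. Our $\frac34$ upper bound follows the liquid welfare example of Dobzinski and Paes Leme~\cite{DP}.

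\subsection{Paper Organization}

Section~\ref{sec:warm} collects facts on menus and markets. Section~\ref{sec:add} proves the main result. Sections~\ref{sec:unit} and~\ref{sec:indiv} treat unit demand agents and indivisible items. The partially private setting and the impossibility results are in Appendix~\ref{sec:partial}.

\section{Warm-up: Menus and Market Prices}\label{sec:warm}

A \emph{menu} is a set of entries $(y,P)$, each a bundle and a price, that includes $(0,0)$. An entry is \emph{affordable} for agent $i$ if $P\le W_i(y)$. To \emph{serve} her from a menu is to select an affordable entry $(y,P)$ of maximum value, give her $y$, and charge $W_i(y)$, all according to her report.

\begin{lemma}\label{lem:menu}
If agent $i$ is served from a menu that does not depend on her report, then a true report is optimal for her, however ties are broken. She then pays at least $W_i(y')$ for every affordable entry $(y',P')$.
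\end{lemma}
\begin{proof}
A false report leads to an entry $(y,P)$ and a charge of at least $P$. If she can pay that charge, the entry is affordable for her true type, so a true report gives her at least $v_i(y)$. A true report never violates her constraints. The last claim holds because $W_i(y)$ is non-decreasing in $v_i(y)$.\qed
\end{proof}

In the rest of this section and in Section~\ref{sec:add}, agents are additive and items are divisible. We regard $w_i$ as a vector, write $\one$ for the all-ones vector, and write $\circ$ for the entrywise product. Let
\[
\phi_k(u)=\begin{cases}u,&u\le B_k,\\ B_k\big(1+\ln(u/B_k)\big),&u>B_k.\end{cases}
\]
This function is concave, with $\phi_k'(u)=\min\{1,B_k/u\}$. For a set $T$ of agents and a supply $s\in[0,1]^m$, define
\[ F_T(s)=\max\Big\{\sum_{k\in T}\phi_k(w_k\cdot x_k)\;:\;x_k\ge0,\ \sum_{k\in T}x_k\le s\Big\}. \]
The function $F_T$ is non-decreasing and Lipschitz. An \emph{equilibrium} of $T$ is a maximizer $x$ for $s=\one$. It comes with values $u_k=w_k\cdot x_k$, multipliers $\mu_k=\phi_k'(u_k)\in(0,1]$ and prices $p_j=\max_{k\in T}\mu_kw_{kj}$, where $p=0$ if $T=\emptyset$. The first-order conditions give:
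\begin{itemize}
\item[(E1)] $\mu_kw_{kj}\le p_j$, with equality if $x_{kj}>0$;
\item[(E2)] every item with $p_j>0$ is fully allocated;
\item[(E3)] $p\cdot x_k=\mu_ku_k=\min\{B_k,u_k\}$, and this equals $B_k$ if $\mu_k<1$.
\end{itemize}

The next two facts are known~\cite{Con,LSW}. We include their short proofs.

\begin{lemma}\label{lem:mono}
If $T\subseteq T'$ have equilibrium prices $p$ and $p'$, then $p\le p'$. In particular, the equilibrium prices of $T$ are unique. We denote them by $p^T$.
\end{lemma}
\begin{proof}
Let $J=\{j:p_j>p'_j\}$ and $D=\{k\in T:\mu_k>\mu'_k\}$. In the equilibrium of $T$, the items of $J$ are fully allocated to agents of $D$, so $\sum_{j\in J}p_j\le\sum_{k\in D}B_k$. In the equilibrium of $T'$, each $k\in D$ has $\mu_k'<1$ and spends exactly $B_k$. She spends it on items with $p'_j=\mu'_kw_{kj}<\mu_kw_{kj}\le p_j$, which lie in $J$. Hence $\sum_{k\in D}B_k\le\sum_{j\in J}p'_j$, and $J$ must be empty.\qed
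\end{proof}

\begin{lemma}\label{lem:dual}
If $\mu\in[0,1]^n$ and $p_j\ge\mu_iw_{ij}$ for all $i,j$, then $\opt\le\sum_i(1-\mu_i)B_i+\sum_jp_j$.
\end{lemma}
\begin{proof}
For any allocation $z$ we have $W_i(z_i)\le(1-\mu_i)B_i+\mu_iw_i\cdot z_i\le(1-\mu_i)B_i+p\cdot z_i$. Sum over $i$.\qed
\end{proof}

\section{Multiple Items Auction for Additive Agents}\label{sec:add}

Section~\ref{sec:sample} builds the menus offered to sampled agents. It shows that they are jointly feasible and that each collects a large payment. Section~\ref{sec:final} combines them with posted prices.

\subsection{Selling to the Sample}\label{sec:sample}

The harm done to a set $T$ of agents by removing a bundle $y$ is
\[ c_T(y):=F_T(\one)-F_T(\one-y)\ge 0. \]
The \emph{discount menu} $M_T$ consists of $(0,0)$ and the entries
\[ \big(e^{-c_T(y)/P}\,y,\;P\big),\qquad y\in[0,1]^m,\ P>0. \]
Thus an agent names a request $y$ and a price $P$, and receives the request scaled down. For an agent $i\notin T$, put $V(y,P)=e^{-c_T(y)/P}\,w_i\cdot y$. The entry is affordable exactly when $P\le\min\{B_i,V(y,P)\}$.

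A best affordable entry exists. This is clear if only $(0,0)$ is affordable. Otherwise some affordable entry has value $V_0>0$. Raising the price of an affordable entry to $\min\{B_i,V(y,P)\}$ keeps it affordable and does not lower its value. So it suffices to maximize the continuous function $V$ over the compact set of affordable pairs with $P\ge\min\{B_i,V_0\}$.

For the next two lemmas, fix a set $S$ with an equilibrium $(x,u,\mu,p)$, an agent $i\in S$, and $T=S\setminus\{i\}$. The first lemma says that the least harmful way for $i$ to get at most her equilibrium value is to take part of her equilibrium bundle.

\begin{lemma}\label{lem:flow}
For every $y\in[0,1]^m$ with $w_i\cdot y\le u_i$ there is $y'\le x_i$ with $w_i\cdot y'\ge w_i\cdot y$ and $c_T(y')\le c_T(y)$.
\end{lemma}
\begin{proof}
Among the feasible allocations $z$ to $S$ with $w_i\cdot z_i\ge w_i\cdot y$, consider those that maximize $H(z)=\sum_{k\in T}\phi_k(w_k\cdot z_k)$. Among these, choose one that minimizes $\|z-x\|_1$. Then $F_T(\one-y)\le H(z)\le F_T(\one-z_i)$. So $y'=z_i$ works once we show $z_i\le x_i$.

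An item with $p_j=0$ is worthless to all of $S$, so $z$ agrees with $x$ on it. Form a directed graph on the agents and the other items, with an arc $k\to j$ if $z_{kj}>x_{kj}$ and an arc $j\to k$ if $z_{kj}<x_{kj}$. By (E2), an item with an incoming arc also has an outgoing arc.

To \emph{push} a small $\varepsilon>0$ along a directed path or cycle is to move $z_{kj}$ toward $x_{kj}$ by $\varepsilon/p_j$ on each of its arcs. This strictly decreases $\|z-x\|_1$. By (E1), an arc $k\to j$ lowers $w_k\cdot z_k$ by at most $\varepsilon/\mu_k$. An arc $j\to k$ has $x_{kj}>0$, so it raises $w_k\cdot z_k$ by exactly $\varepsilon/\mu_k$. Hence an agent with both arcs loses no value, and the allocated amount of an item with both arcs is unchanged. A push along a cycle would contradict the choice of $z$, so the graph is acyclic.

Suppose $z_i\not\le x_i$. Then an arc leaves $i$. Extend it in both directions to a maximal path and push along this path. The last vertex is an agent $l\ne i$ with no outgoing arc. We have $z_l\le x_l$ before and after the push, so her value stays at most $u_l$, where $\phi_l'\ge\mu_l$. Her term in $H$ therefore gains at least $\varepsilon$. The first vertex has no incoming arc, and there are three cases.
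\begin{enumerate}
\item It is an item $j$. Then $z_{kj}\le x_{kj}$ for all $k$ after the push, so its supply is respected.
\item It is agent $i$. Then $z_i\ge x_i$ after the push, so $w_i\cdot z_i\ge u_i\ge w_i\cdot y$ still holds.
\item It is an agent $k\ne i$. Then $z_k\ge x_k$ before and after the push, so her value stays at least $u_k$, where $\phi_k'\le\mu_k$. Her term in $H$ loses at most $\varepsilon$.
\end{enumerate}
In each case the new allocation satisfies all constraints, has no smaller $H$, and is closer to $x$. This is a contradiction.\qed
\end{proof}

\begin{lemma}\label{lem:feas}
Some best affordable entry of $M_T$ for agent $i$ has a bundle that is at most $x_i$.
\end{lemma}
\begin{proof}
We may assume that a best entry comes from a request $y$ and a price $P>0$. Since scaling only shrinks a request, it suffices to find $y'\le x_i$ with $V(y',P)\ge V(y,P)$. Let $u=w_i\cdot y$. If $u\le u_i$, Lemma~\ref{lem:flow} provides $y'$.

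Let $u>u_i$. Concavity and (E1) give $\phi_k(w_k\cdot z_k)\le\phi_k(u_k)+p\cdot(z_k-x_k)$ for every bundle $z_k$. Summing over $k\in T$ and using (E2), we get $F_T(\one-y)\le F_T(\one-x_i)-p\cdot(y-x_i)$. By (E1) again,
\begin{equation}\label{eq:sub}
c_T(y)-c_T(x_i)\ge p\cdot(y-x_i)\ge\mu_i(u-u_i).
\end{equation}
If $P\le\mu_iu_i$, the right side is at least $P(u/u_i-1)\ge P\ln(u/u_i)$. Then $V(x_i,P)\ge V(y,P)$, and we take $y'=x_i$.

Otherwise $\min\{B_i,u_i\}<P\le B_i$, so $u_i<P$ and $\mu_i=1$. Now \eqref{eq:sub} gives $c_T(y)>u-P$. Hence $V(y,P)<ue^{1-u/P}\le P$, which contradicts affordability.\qed
\end{proof}

Next we bound the payment from below, in terms of the prices that $T$ would produce alone.

\begin{lemma}\label{lem:pay}
Let agent $i\notin T$ be served from $M_T$, and let $q=p^T$. For every $z\in[0,1]^m$, she pays at least
\[ \min\Big\{B_i,\ \frac{w_i\cdot z-e\,q\cdot z}{2}\Big\}. \]
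\end{lemma}
\begin{proof}
We first show that for $0<\lambda<1$,
\begin{equation}\label{eq:cost}
c_T(\lambda z)\le(q\cdot z)\ln\frac1{1-\lambda}.
\end{equation}
Take an equilibrium $(x,u,\mu,q)$ of $T$ and replace each $x_k$ by $x_k-\lambda z\circ x_k$. The result is feasible for the supply $\one-\lambda z$. An agent with $u_k=0$ loses nothing. Any other agent loses a fraction $\lambda a_k$ of her value, where $a_k=w_k\cdot(z\circ x_k)/u_k\in[0,1]$. Since $t\phi_k'(t)=\min\{t,B_k\}$ is non-decreasing, her term decreases by at most
\[ \mu_ku_k\ln\frac1{1-\lambda a_k}\le\mu_ku_ka_k\ln\frac1{1-\lambda}=q\cdot(z\circ x_k)\,\ln\frac1{1-\lambda}. \]
The inequality uses convexity in $a_k$, and the equality uses (E1). Summing over $k$ proves \eqref{eq:cost}.

Let $P$ be the claimed payment, and assume $P>0$. Define $a$ by $w_i\cdot z/P=\sqrt e+ea$. As $\sqrt e<2$, we have $a>q\cdot z/P\ge0$. Put $\lambda=1/(1+a)$. By \eqref{eq:cost},
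\[ \frac{c_T(\lambda z)}P\le\frac{1-\lambda}\lambda\ln\frac1{1-\lambda}=1-\sum_{k\ge1}\frac{\lambda^k}{k(k+1)}\le1-\frac\lambda2. \]
The weighted AM--GM inequality gives
\[ \frac{w_i\cdot(\lambda z)}P=\lambda\sqrt e+(1-\lambda)e\ge e^{1-\lambda/2}. \]
Thus $V(\lambda z,P)\ge P$. The entry is affordable, and Lemma~\ref{lem:menu} completes the proof.\qed
\end{proof}

\subsection{Final Mechanism}\label{sec:final}

Algorithm~\ref{alg:main} serves the sample from discount menus and offers what remains to the other agents at the sample's prices. All choices left open are made by fixed rules.

\begin{algorithm}[htb]
\caption{Multiple Items Auction for Additive Agents}\label{alg:main}
\begin{algorithmic}[1]
\Require Reported valuations, budgets and target ratios.
\State Put each agent in $S$ independently with probability $\frac12$.
\State Compute an equilibrium $x$ of $S$ and its prices $p^S$.
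\State Serve each $i\in S$ from $M_{S\setminus\{i\}}$, choosing a best entry whose bundle is at most $x_i$.
\State In index order, serve each $i\notin S$ from the menu $\{(y,\,p^S\cdot y):0\le y\le s\}$, where $s$ is the supply still unsold at her turn.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
For additive agents and divisible items in the fully private setting, Algorithm~\ref{alg:main} is feasible and truthful, and its approximation ratio is at least $\frac1{4+2e}$.
\end{theorem}
\begin{proof}
Step 3 is well defined by Lemma~\ref{lem:feas}, and its bundles fit inside the feasible allocation $x$. Step 4 sells only leftover supply. So the mechanism is feasible.

Fix $S$. The menu of $i\in S$ depends only on the reports of $S\setminus\{i\}$. The menu of $i\notin S$ depends only on the reports of $S$ and of agents served before her. Truthfulness follows from Lemma~\ref{lem:menu}.

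We turn to the ratio. Let $\sigma^S\in[0,1]^m$ be the total amount sold in steps 3 and 4, and let $\pi_i(S)$ be the payment of agent $i$. Every agent pays at least the $p^S$-price of her bundle $y$. In step 4 this holds by construction. In step 3 we have $y\le x_i$, so $p^S\cdot y\le W_i(y)$ by (E1) and (E3). Therefore
\begin{equation}\label{eq:sold}
p^S\cdot\sigma^S\le\alg.
\end{equation}

Let $(x^*,\mu^*,p^*)$ be an equilibrium of all $n$ agents. By Lemma~\ref{lem:dual}, (E2) and (E3),
\begin{equation}\label{eq:opt}
\opt\le\sum_i(2-\mu_i^*)\,p^*\cdot x_i^*.
\end{equation}
Also, by (E1) and (E3), every bundle $y\le x_i^*$ satisfies
\begin{equation}\label{eq:part}
p^*\cdot y=\mu_i^*\,w_i\cdot y\le W_i(y).
\end{equation}

Fix an agent $i$ and a set $T\not\ni i$. We compare the runs $S=T$ and $S=T\cup\{i\}$. Let $q=p^T$, and split $x_i^*$ into
\[ z=\sigma^T\circ x_i^*\qquad\text{and}\qquad z'=x_i^*-z. \]

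In the run $S=T$, the bundle $z'\le\one-\sigma^T$ is available at her turn. It is affordable, since $q\cdot z'\le p^*\cdot z'\le W_i(z')$ by Lemma~\ref{lem:mono} and \eqref{eq:part}. Hence
\[ 2\pi_i(T)\ge2\,p^*\cdot z'\ge(2-\mu_i^*)\,p^*\cdot z'. \]

In the run $S=T\cup\{i\}$, she is served from $M_T$. Lemma~\ref{lem:pay} gives
\[ 2\pi_i(T\cup\{i\})+e\,q\cdot z\ge\min\{2B_i,\,w_i\cdot z\}\ge(2-\mu_i^*)\,p^*\cdot z, \]
where the last step uses \eqref{eq:part} and $\mu_i^*(2-\mu_i^*)\le1$.

Add the two inequalities and average over a uniformly random $T\subseteq[n]\setminus\{i\}$. This yields
\[ 4\,\E[\pi_i(S)]+2e\,\E\big[\mathbf 1_{i\notin S}\;p^S\cdot(\sigma^S\circ x_i^*)\big]\ge(2-\mu_i^*)\,p^*\cdot x_i^*. \]
Now sum over $i$. Since $\sum_ix_i^*\le\one$, inequalities \eqref{eq:sold} and \eqref{eq:opt} give $(4+2e)\,\E[\alg]\ge\opt$.\qed
\end{proof}

\section{Multiple Items Auction for Unit Demand Agents}\label{sec:unit}

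As in~\cite{LXZ}, we mix a greedy matching with posted prices learned from a sample. The improvement comes from the pricing rule and from a martingale bound that treats all items alike. Let $\hat w_{ij}=\min\{B_i,w_{ij}\}$.

\subsection{Indivisibly Selling}

Sort the pairs $(i,j)$ by decreasing $\hat w_{ij}$. Break ties by agent index, then by decreasing $v_{ij}$, then by item index. Scan the pairs in this order. Whenever $i$ and $j$ are both unmatched, sell all of $j$ to $i$ for $\hat w_{ij}$. This is the greedy procedure of~\cite{LXZ}, except that ties between agents never depend on the reported values.

\begin{lemma}\label{lem:greedy}
The procedure is truthful. Its revenue $G$ is at least half the maximum weight of a matching under $\hat w$.
\end{lemma}
\begin{proof}
Until agent $i$ is matched, the others are matched as if she were absent. Suppose a false report wins item $j$ at a price she can pay, that is, at most her true $\hat w_{ij}$. Then her true pair $(i,j)$ precedes every pair of another agent that her false pair preceded. So under a true report she wins $j$ unless she is matched earlier. Her own pairs come in non-increasing order of $v_{ij}$, so she does no worse. The bound on $G$ is the standard one for greedy matching.\qed
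\end{proof}

\subsection{Foundations of Random Sampling}

Put each agent in $S$ independently with probability $\frac12$. Start with $X_j=Y_j=0$ for every item, and scan all pairs by decreasing $w_{ij}$, breaking ties by indices. At the pair $(i,j)$, \emph{attach} $i$ to $j$ if she is unattached and $w_{ij}>X_j$. In that case, add $\hat w_{ij}$ to $X_j$ if $i\in S$, and to $Y_j$ otherwise. From now on $X_j$ and $Y_j$ denote the final values. Agents outside $S$ have no effect on $X$, so the mechanism can compute $X$ from the reports of $S$. The vector $Y$ appears only in the analysis.

We need a version of Davis's martingale inequality~\cite{Davis} with an explicit constant.

\begin{lemma}\label{lem:davis}
Let $f=\sum_t\varepsilon_td_t$ be a finite sum, where $d_t\ge0$ is determined by the history before step $t$, and $\varepsilon_t$ is a fair sign independent of that history. Let $s=(\sum_td_t^2)^{1/2}$. Then $\E|f|\le\sqrt3\,\E s$.
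\end{lemma}
\begin{proof}
Let $f_t,s_t$ be the same quantities up to step $t$, and let $U_t=(f_t^2+s_t^2)^{1/2}\ge s_t$. By Jensen's inequality, the conditional expectation of $U_t-U_{t-1}$ is at most
\[ \sqrt{U_{t-1}^2+2d_t^2}-U_{t-1}\le\sqrt{s_{t-1}^2+2d_t^2}-s_{t-1}\le2(s_t-s_{t-1}). \]
So $\E\sqrt{f^2+s^2}\le2\,\E s$. By Cauchy--Schwarz, $\sqrt{f^2+s^2}\ge(\sqrt3|f|+s)/2$, and the claim follows.\qed
\end{proof}

\begin{lemma}\label{lem:balance}
$\opt\le\frac92\,\E\sum_j\min\{X_j,Y_j\}+\frac{81}8\,G$.
\end{lemma}
\begin{proof}
Reveal whether $i\in S$ only at the moment she is attached. Then $X_j-Y_j$ has the form in Lemma~\ref{lem:davis}. In particular $\E X_j=\E Y_j$. Let $Z=\E\sum_j(X_j+Y_j)$.

Suppose an optimal allocation gives agent $i$ a fraction $x_i^*$ of item $j$. If she is attached to some item $j'$ at or before the pair $(i,j)$, her optimal payment is at most $\hat w_{ij'}$. Otherwise $w_{ij}\le X_j$, and her optimal payment is at most $X_jx_i^*$. Thus $\opt\le\sum_j(X_j+Y_j)+\sum_jX_j$, and taking expectations gives $\opt\le\frac32Z$.

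Let $A_j$ be the largest $\hat w_{ij}$ of an agent attached to $j$, or $0$ if there is none. Each agent is attached at most once, so $\sum_jA_j\le2G$ by Lemma~\ref{lem:greedy}. Lemma~\ref{lem:davis} and the AM--GM inequality give
\[ \E|X_j-Y_j|\le\E\sqrt{3A_j(X_j+Y_j)}\le\E\Big[\frac{X_j+Y_j}3+\frac94A_j\Big]. \]
Since $X_j+Y_j=2\min\{X_j,Y_j\}+|X_j-Y_j|$, we get $\frac23Z\le2\,\E\sum_j\min\{X_j,Y_j\}+\frac92G$. Multiply by $\frac94$.\qed
\end{proof}

\subsection{Final Mechanism}

\begin{algorithm}[htb]
\caption{Multiple Items Auction for Unit Demand Agents}\label{alg:unit}
\begin{algorithmic}[1]
\Require Reported valuations, budgets and target ratios.
\State With probability $\frac37$, run the indivisibly selling procedure and stop.
\State Otherwise sample $S$, compute $X$, and price item $j$ at $X_j/2$ per unit. Agents in $S$ get nothing.
\State In index order, serve each $i\notin S$ from the menu of all unsold fractions of single items at these prices.
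\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:unit}
For unit demand agents and divisible items in the fully private setting, Algorithm~\ref{alg:unit} is feasible and truthful, and its approximation ratio is at least $\frac1{24}$.
\end{theorem}
\begin{proof}
Only unsold supply is ever offered. Truthfulness follows from Lemmas~\ref{lem:menu} and~\ref{lem:greedy}.

Let $R$ be the revenue of step 3, and let $\sigma_j$ be the fraction of item $j$ sold there. Clearly $2R\ge\sum_j\sigma_jX_j$.

Consider $i\notin S$ attached to $j$. We claim that $w_{ij}\ge X_j/2$. If no sampled agent is attached to $j$ after her, then $w_{ij}>X_j$. Otherwise let $k$ be the last such agent. The counter was below $w_{kj}$ just before $k$ was attached, so $X_j<2w_{kj}\le2w_{ij}$.

It follows that $i$ can afford the fraction $\min\{1-\sigma_j,B_i/w_{ij}\}$ of item $j$, which is available at her turn. By Lemma~\ref{lem:menu} she pays at least $(1-\sigma_j)\hat w_{ij}$. Hence $R\ge\sum_j(1-\sigma_j)Y_j$, and so $3R\ge\sum_j\min\{X_j,Y_j\}$. Lemma~\ref{lem:balance} now gives
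\[ \opt\le\tfrac{27}2\,\E R+\tfrac{81}8\,G\le24\big(\tfrac47\,\E R+\tfrac37\,G\big)=24\,\E[\alg].\tag*{\qed} \]
\end{proof}

\section{Auction for Indivisible Items}\label{sec:indiv}

Discount menus need divisibility, so here we learn posted prices over several rounds. We allow XOS valuations, that is, maxima of non-negative additive set functions. Assume $m\ge2$, and set $L=\lceil\log_2m\rceil+1$ and $K=5\lceil\log_2L\rceil$. Algorithm~\ref{alg:indiv} follows~\cite{AKS}, with binary search replaced by an error-tolerant search in the style of weighted majority~\cite{LW}.

\begin{algorithm}[htb]
\caption{Auction for Indivisible Items}\label{alg:indiv}
\begin{algorithmic}[1]
\Require Reported valuations, budgets and target ratios.
\State With probability $\frac12$, sell all items to the agent with the largest $W_i([m])$ for that amount, breaking ties by index, and stop.
\State Independently put each agent in group $0$ with probability $\frac12$, and in each of the groups $1,\dots,K$ with probability $\frac1{2K}$.
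\State Let $\Lambda_0$ be the largest $W_i([m])$ in group $0$, or $0$ if that group is empty. Each item gives weight $1$ to each of the $L$ price levels $\Lambda_0,\Lambda_0/2,\dots,\Lambda_0/2^{L-1}$.
\For{$t=1,\dots,K$}
\State Price each item at a weighted median of its levels.
\State Simulate a sale of all $m$ items: in index order, serve the agents of group $t$ from the menu of all unsold sets at these prices.
\State For each sold item, halve the weights of the levels at or below its price. For each unsold item, halve the weights of the levels at or above its price.
\EndFor
\State Implement the allocation and payments of one uniformly random round.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:indiv}
For XOS agents and indivisible items in the fully private setting, Algorithm~\ref{alg:indiv} is feasible and truthful, and its approximation ratio is at least $\frac1{80(K+1)}=\Omega(1/\log\log m)$.
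\end{theorem}
\begin{proof}
Only one sale is implemented, so the outcome is feasible. In step 1, a loser can win only by incurring a charge above her willingness-to-pay, and the winner cannot get more. In the other branch, an agent can be served only in her own round, from a menu that does not depend on her report. Lemma~\ref{lem:menu} gives truthfulness.

Let $(O_i)$ be an optimal allocation. Take the additive function that attains $w_i(O_i)$ and scale it down so that its total on $O_i$ is $W_i(O_i)$. This gives numbers $a_j\ge0$ with $\sum_ja_j=\opt$ and $a(A):=\sum_{j\in A}a_j\le W_i(A)$ for all $A\subseteq O_i$. Let agent $i^*$ attain $\Lambda=\max_iW_i([m])$. We may assume $\Lambda>0$.

For $j\notin O_{i^*}$ with $a_j\ge\Lambda/m$, let $r_j$ be $a_j$ rounded down to one of $\Lambda,\Lambda/2,\dots,\Lambda/2^{L-1}$. Let $r_j=0$ for the other items. With $Q=\sum_jr_j$, we have $\opt\le2\Lambda+2Q$.

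Condition on the second branch and on $i^*$ being in group $0$. Then $\Lambda_0=\Lambda$ wherever the other agents are placed. Call a round \emph{useful} for an item $j$ with $r_j>0$ if $j$ is sold at a price at least $r_j$, or is unsold at a price at most $r_j$. The weight of level $r_j$ is halved exactly in the useful rounds. By the median rule, every round multiplies the item's total weight by at most $\frac34$. So the number $N_j$ of useful rounds satisfies $2^{-N_j}\le L(3/4)^K$, which gives
\[ N_j\ge K\log_2\tfrac43-\log_2L\ge K/5. \]

Let $R_t$ be the revenue of round $t$. Let $U_t$ be the set of items that are unsold in round $t$ at a price at most $r_j$. Let $O$ be the union of the sets $O_i$ over group $0$. Every agent pays at least the posted price of her set, so
\begin{equation}\label{eq:useful}
\sum_t\big(R_t+r(U_t\cap O)\big)\ge\frac K5\,r(O).
\end{equation}

Take $i\ne i^*$ in group $0$ and move her to group $t$, keeping the others fixed. The prices of round $t$ do not change. The former set $U_t\cap O_i$ is available at her turn, and its price is at most $r(U_t\cap O_i)\le W_i(U_t\cap O_i)$. She therefore pays at least $r(U_t\cap O_i)$ in round $t$. Group $0$ is $K$ times as likely as group $t$, so summing over $i$ gives $\E\,r(U_t\cap O)\le K\,\E R_t$.

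Since $\E\,r(O)=Q/2$, inequality \eqref{eq:useful} yields $\frac1K\sum_t\E R_t\ge\frac Q{10(K+1)}$. The event we conditioned on has probability $\frac14$. Hence
\[ \E[\alg]\ge\frac\Lambda2+\frac Q{40(K+1)}\ge\frac{\opt}{80(K+1)}.\tag*{\qed} \]
\end{proof}

\section{Conclusion and Open Problems}

For divisible items, additive value maximizers admit a constant approximation of the first-best revenue, with no public information and no assumption on the market. Three questions remain. The first is whether a constant is possible for indivisible items, where a bundle cannot be scaled down. The second is the optimal ratio for fully private additive agents, which lies between $\frac1{4+2e}$ and $\frac34$. The third is whether randomization is needed for a constant in that setting.

\appendix
\section{Partially Private Setting}\label{sec:partial}

Here agents are additive, items are divisible, and values and budgets are public. The market mechanism of~\cite{LSW} can lose a factor of two because an agent with a very high value takes far more than she needs to justify paying her budget. Public budgets allow us to give her less.

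\begin{algorithm}[htb]
\caption{Auction with Public Values and Budgets}\label{alg:partial}
\begin{algorithmic}[1]
\Require Values, budgets and reported target ratios.
\State Compute an equilibrium $x$ of all agents, with every budget $B_i$ replaced by $B_i/3$.
\State Give $x_i$ to agent $i$ and charge her $\min\{B_i,\,w_i\cdot x_i\}$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:partial}
In the partially private setting, the deterministic Algorithm~\ref{alg:partial} is feasible and truthful, and has ratio $\frac34$. No truthful mechanism has a larger ratio, even with randomization, one item and two agents.
\end{theorem}
\begin{proof}
Feasibility is immediate. For truthfulness, fix agent $i$ and the other reports. When she reports $\theta=1/\tau_i$, her term in the market objective is a concave function $\psi_\theta$ of $V=v_i\cdot x_i$, with derivative $\min\{\theta,B_i/(3V)\}$. Let her true parameter $\theta$ give the allocation $x$ and value $V$. Suppose a report $\theta'\neq\theta$ gives $x'$ and value $V'>V$, at a charge she can pay. Then $\min\{B_i,\theta'V'\}\le\theta V'$, so either $\theta'<\theta$, or $\theta'>\theta$ and $\theta V'\ge B_i$. We claim that in both cases $x'$ is also optimal for $\theta$, and $\theta V'>B_i/3$.

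Let $\theta'<\theta$, and let $H,H'$ be the sums of the other agents' terms at $x,x'$. Optimality of the two allocations gives
\[ \psi_\theta(V')-\psi_\theta(V)\le H-H'\le\psi_{\theta'}(V')-\psi_{\theta'}(V). \]
The derivative of $\psi_{\theta'}$ is at most that of $\psi_\theta$. So both inequalities are tight, and the derivatives agree on $(V,V']$. Tightness makes $x'$ optimal for $\theta$, and agreement at $V'$ forces $B_i/(3V')\le\theta'<\theta$.

Now let $\theta'>\theta$ and $\theta V'\ge B_i$. Near $V'$ the functions $\psi_\theta$ and $\psi_{\theta'}$ differ by a constant. So $x'$ is a local maximizer for $\theta$, and by concavity a global one. This proves the claim.

Since $\theta V'>B_i/3$, the function $\psi_\theta$ is not affine on $[V,V']$. Hence $(x+x')/2$ is strictly better than the two optimal allocations $x$ and $x'$, a contradiction.

For the ratio, let $\mu$ and $p$ belong to the computed equilibrium. Lemma~\ref{lem:dual} and (E2) give
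\[ \opt\le\sum_i\big((1-\mu_i)B_i+p\cdot x_i\big). \]
If $\mu_i=1$, the $i$-th term is $w_i\cdot x_i\le B_i/3$, which is her payment. If $\mu_i<1$, then $p\cdot x_i=B_i/3$ and $w_i\cdot x_i=B_i/(3\mu_i)$. The term is then $(\frac43-\mu_i)B_i$, and she pays
\[ B_i\min\Big\{1,\frac1{3\mu_i}\Big\}\ge B_i\Big(1-\frac{3\mu_i}4\Big)=\frac34\Big(\frac43-\mu_i\Big)B_i. \]
The inequality follows from $(1-\frac32\mu_i)^2\ge0$. Summing over $i$ gives $\alg\ge\frac34\opt$.

For the upper bound, take one item and two agents with $v_i=B_i=1$, and let $0<\varepsilon<1$. At $(\tau_1,\tau_2)=(\varepsilon,\varepsilon)$ some agent, say agent 1, has expected share at most $\frac12$. An agent with target $\varepsilon$ can pay for any outcome that an agent with target $1$ can. By truthfulness, the expected share of agent 1 at $(1,\varepsilon)$ is thus also at most $\frac12$. The expected revenue there is at most $\frac12+1$, while $\opt=2-\varepsilon$. Let $\varepsilon\to0$.\qed
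\end{proof}

Making the budgets private strictly lowers the best deterministic ratio.

\begin{proposition}
If budgets and target ratios are private, no deterministic truthful mechanism has ratio above $1/\sqrt2<\frac34$, even for one item, two agents and public values.
\end{proposition}
\begin{proof}
Let $v_1=v_2=1$, and write a type as $(B,w)$ with $w=1/\tau$. Suppose the ratio is $\alpha>\frac12$, and let $h$ be large. Let $t$ be the share of agent 1 at the profile $((1,1),(1,h))$. The revenue there is at most $t+1$, so $t\ge\alpha(2-1/h)-1>0$.

Agent 1 pays at most $t$ for this share, which the type $(t,h)$ can afford. So at $((t,h),(1,h))$ she gets at least $t$, and agent 2 gets at most $1-t$. The type $(1,h)$ can afford whatever $(1,1)$ can, so agent 2 also gets at most $1-t$ at $((t,h),(1,1))$. At this last profile the revenue is at most $t+(1-t)=1$, while $\opt\ge1+t-1/h$. Therefore $1\ge\alpha\big(\alpha(2-1/h)-1/h\big)$. Letting $h\to\infty$ gives $2\alpha^2\le1$.\qed
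\end{proof}

\end{document}
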